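\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[left=1.20in,right=1.20in]{geometry}

\def\un{\mathbf{1}}
\def\CD{\mathcal{D}}
\def\CP{\mathcal{P}}
\def\CM{\mathcal{M}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newcommand{\gMod}[1]{#1{\hbox{-}\mathsf{Mod}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ker}{\mathrm{Ker}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

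\title{Semisimplicity of shifted functors of linear representations in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{minipage}{14cm}
\begin{footnotesize}
{\bf Abstract:} We determine all commutative rings $k$, fields $\F$, finite groups $T$ and classes of finite groups for which the shifted Green biset functor $(kR_\F)_T$ is semisimple. In these cases we describe its modules by means of a cyclotomic Galois group. We also show that a Green field need not be semisimple.
\end{footnotesize}
\end{minipage}

\section{Introduction}

The representation rings of finite groups over a field $\F$, with coefficients in a commutative ring $k$, form a Green biset functor $kR_\F$. Shifting it by a finite group $T$ gives another Green biset functor $(kR_\F)_T$, whose value at $G$ is $kR_\F(G\times T)$ (see Section 8.2 of \cite{biset} and Lemma 4.4 in \cite{romero}). Such a functor can be considered on any class $\CD$ of finite groups closed under subquotients and direct products. It is called semisimple when all its modules are.

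For a field $k$ of characteristic $0$, the semisimplicity of $kR_\Q$ is due to L.~Barker \cite{barker}. B.~Garc\'ia treated $(\C R_\C)_T$ in \cite{garcia}, and conjectured that $(kR_\F)_T$ is semisimple whenever $k$ and $\F$ are fields of characteristic $0$. S.~Bouc and N.~Romero proved this in \cite{shifted}, using a positive definite bilinear form. Outside characteristic $0$, Theorem~4.1 of their article \cite{greenfields} reduces the case $\F=\C$ to a question on the ring $kR_\C(T)$, and in \cite{separable} they prove that the shifted Burnside functor $kB_T$ is separable exactly when $|T|$ is invertible in $k$. When $\F$ has positive characteristic, $R_\F$ is the Green ring functor. It is shown in \cite{greenfields} that it gives a Green field, but the semisimplicity of this example, and of Green fields in general, is left open there.

Here we decide when $(kR_\F)_T$ is semisimple, with no assumption on $k$, $\F$, $T$ or $\CD$. The answer is Theorem~\ref{main} in Section~\ref{shifted}. If $\F$ has characteristic $0$, the condition is that $k$ be a finite product of fields in which $|T|$ and the degrees $[\F(\mu_n):\F]$, for $C_n\in\CD$, are invertible. If $\F$ has characteristic $q>0$, one needs in addition that $C_q\notin\CD$ and, when $q$ divides $|T|$, that the Sylow $q$-subgroups of $T$ be cyclic and that $2$ be invertible in $k$. In particular, the question of \cite{greenfields} has a negative answer. For $k$ algebraically closed, we then list the simple modules in every semisimple case and compute their multiplicities in any module. In \cite{shifted} multiplicities were obtained for $\F=\Q$ and groups of order prime to $|T|$.

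The proof has two parts. In Section~\ref{criterion} we use Galois descent to reduce the problem to the ring $kR_\F(T)$. This is close in spirit to the description of motives of separable algebras by G.~Tabuada and M.~Van den Bergh \cite{tabuada}. In Section~\ref{ring} we determine when this ring is semisimple. For cyclic Sylow subgroups and complex coefficients, its semisimplicity is a classical theorem of J.~A.~Green \cite{green} and M.~F.~O'Reilly \cite{oreilly}. For arbitrary coefficient fields, Z.~Wang, L.~Li and Y.~Zhang \cite{wlz} gave a criterion in terms of a Casimir number, which they computed for the group of order $q$.

\section{Preliminaries}

Throughout, $k$ is a non-zero commutative ring, $\F$ is a field of characteristic $q\geq 0$, and $\CD$ is a non-empty class of finite groups closed under isomorphisms, subquotients and direct products. The finite group $T$ need not belong to $\CD$. We write $\un$ for the trivial group, $C_n$ for the cyclic group of order $n$, and $\mu_n$ for the group of $n$-th roots of unity in an algebraic closure $\overline{\F}$ of $\F$. Semisimple rings are understood to be artinian, so a commutative ring is semisimple when it is a finite product of fields.

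Let $A$ be a Green biset functor on $\CD$ over $k$. Its modules are the $k$-linear functors $\CP_A\to\gMod{k}$, where the category $\CP_A$ has the groups of $\CD$ as objects and $A(H\times G)$ as set of arrows from $G$ to $H$ (see Chapter 8 of \cite{biset}, and \cite{romero}). The functor represented by $G$ is $A_G=A(-\times G)$. We call $A$ \emph{semisimple} if every $A$-module is a sum of simple submodules. This property passes to the quotients of $A$.

\begin{defi}
For a finite group $G$, let $R_\F(G)$ be the Grothendieck ring of finite dimensional $\F G$-modules, for the relations given by direct sums, and let $kR_\F(G)=k\otimes_\Z R_\F(G)$.
\end{defi}

The indecomposable modules form a basis of $R_\F(G)$, and we use the same symbol for a module and for its class. For $q=0$ this is the usual representation ring. For $q>0$ it is the Green ring, which defines a Green biset functor (Example 3.19 in \cite{greenfields}); relations given by exact sequences would not be preserved by deflation.

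For $A=(kR_\F)_T$, the composition in $\CP_A$ of an $\F(K\times H\times T)$-module $V$ and an $\F(H\times G\times T)$-module $U$ is
$$V\circ U=V\otimes_{\F H}U.$$
Here $H$ acts on the right of $V$ through inverses, and $T$ acts diagonally. The identity of $G$ is the bimodule $\F G$ with trivial action of $T$. The ring $A(\un)$ is $kR_\F(T)$, and forgetting the action of $T$ gives an epimorphism of Green biset functors $A\to kR_\F$.

We will use the following classical results.
\begin{itemize}
\item (Brauer, see \S 17 of \cite{curtis}, Vol.~I.) If the exponent $n$ of $G$ is non-zero in $\F$, then $\F(\mu_n)$ is a splitting field for $G$.
\item (Higman \cite{higman}.) For $q>0$, the group $R_\F(G)$ has finite rank if and only if the Sylow $q$-subgroups of $G$ are cyclic.
\item (Conlon \cite{conlon}, see \S 81 of \cite{curtis}, Vol.~II.) Call a group \emph{hypo-elementary} if it is a semidirect product $P\rtimes C$ of a $q$-group $P$ by a cyclic group $C$ of order prime to $q$; for $q=0$ this means cyclic. If two finite $G$-sets have the same number of fixed points under each hypo-elementary subgroup, then their permutation modules over $\F$ are isomorphic.
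\item (Carlson \cite{carlson}, see Chapter 5 of \cite{benson}.) Let $q>0$ and $E=\langle g_1,g_2\rangle\cong C_q\times C_q$. The \emph{rank variety} $\sigma(X)$ of an $\F E$-module $X$ is the set of points $[b_1:b_2]\in\mathbb{P}^1(\overline{\F})$ such that $\overline{\F}\otimes_\F X$ is not free over the algebra generated by $b_1(g_1-1)+b_2(g_2-1)$. It satisfies
\begin{equation}\label{variety}
\sigma(X\oplus Y)=\sigma(X)\cup\sigma(Y),\qquad \sigma(X\otimes Y)=\sigma(X)\cap\sigma(Y).
\end{equation}
\end{itemize}

\begin{lema}\label{finite}
Let $A$ be a semisimple Green biset functor.
\begin{enumerate}
\item For $G\in\CD$, the $A(\un)$-module $A(G)$ is a finite direct sum of simple modules. In particular, the ring $A(\un)$ is semisimple.
\item A submodule $J$ of $A$ such that $J(\un)=0$ is zero.
\end{enumerate}
\end{lema}
\begin{proof}
If $S$ is a simple $A$-module, any non-zero element of $S(\un)$ generates $S$, so the $A(\un)$-module $S(\un)$ is zero or simple. The module $A_G$ is generated by one element, so it is a finite direct sum of simple $A$-modules. Evaluation at $\un$ gives 1. For 2, a complement of $J$ in $A$ contains $A(\un)$, so it is equal to $A$.
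\end{proof}

\section{A criterion by Galois descent}\label{criterion}

Let $N_\CD$ be the set of integers $n$ such that $C_n\in\CD$. It is closed under divisors and least common multiples, and it contains the exponent of every group in $\CD$.

\begin{defi}
The class $\CD$ is \emph{admissible} (for $k$ and $\F$) if, for every $n\in N_\CD$, the integer $n$ is non-zero in $\F$ and the degree $[\F(\mu_n):\F]$ is invertible in $k$.
\end{defi}

\begin{prop}\label{necessary}
If $(kR_\F)_T$ is semisimple, then the ring $kR_\F(T)$ is semisimple and $\CD$ is admissible.
\end{prop}
\begin{proof}
The first assertion follows from Lemma~\ref{finite}. The quotient $kR_\F$ of $(kR_\F)_T$ is semisimple, so by the same lemma $kR_\F(G)$ is a finitely generated $k$-module for each $G\in\CD$. Thus $R_\F(G)$ has finite rank. If some $n\in N_\CD$ were zero in $\F$, then $\CD$ would contain $C_q\times C_q$, contrary to Higman's theorem.

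Now let $n\in N_\CD$ and $L=\F(\mu_n)$, and suppose that $d=[L:\F]$ is not invertible in $k$. Replacing $k$ by a quotient, we may assume that $k$ is a field in which $d=0$. Let a generator of $C_n$ act on $L$ by a primitive $n$-th root of unity. Then $L$ is a simple $\F C_n$-module, so it generates a non-zero submodule $J$ of $kR_\F$. The space $J(\un)\subseteq k$ is spanned by the integers $\dim_\F(V\otimes_{\F C_n}L)$, where $V$ runs through the $\F C_n$-modules. These are multiples of $d$, because $V\otimes_{\F C_n}L$ is a vector space over $L$. So $J(\un)=0$, which contradicts Lemma~\ref{finite}.
\end{proof}

In the rest of this section $\CD$ is admissible.

\begin{nota}
Let $\K$ be the union of the fields $\F(\mu_n)$, for $n\in N_\CD$. We set
$$\Gamma=\Gal(\K/\F),\qquad \Gamma_n=\Gal\big(\K/\F(\mu_n)\big),\qquad \Lambda=kR_\K(T).$$
For $G\in\CD$, we denote by $\Irr(G)$ the set of isomorphism classes of simple $\K G$-modules.
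\end{nota}

The profinite group $\Gamma$ is abelian. Every open subgroup contains some $\Gamma_n$, so its index is invertible in $k$. Applying $\gamma\in\Gamma$ to the matrix entries of a representation $V$ over $\K$ gives a representation ${}^\gamma V$. In this way $\Gamma$ acts on the sets $\Irr(G)$ and on the $k$-algebra $\Lambda$, with open stabilizers.

Let $\CM$ be the category of $\Lambda$-modules $W$ endowed with an additive action of $\Gamma$, with open stabilizers, such that $\gamma(\lambda w)={}^\gamma\!\lambda\,\gamma(w)$ for $\lambda\in\Lambda$ and $w\in W$. It is abelian and has arbitrary direct sums.

\begin{lema}\label{descent}
For any finite group $X$, extension of scalars is an isomorphism from $kR_\F(X)$ to $kR_\K(X)^\Gamma$.
\end{lema}
\begin{proof}
Modules over $\K X$ and isomorphisms between them are defined over finite extensions of $\F$. So $kR_\K(X)$ is the direct limit of the $kR_L(X)$, for $L=\F(\mu_n)$ and $n\in N_\CD$. Let $i:kR_\F(X)\to kR_L(X)$ and $r:kR_L(X)\to kR_\F(X)$ be given by extension and restriction of scalars, and let $d=[L:\F]$. Then
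$$r\circ i=d,\qquad i\circ r=\sum_{\gamma\in\Gal(L/\F)}\gamma.$$
As $d$ is invertible in $k$, the first equality gives injectivity. By the second one, a $\Gamma$-fixed element coming from $u\in kR_L(X)$ is the image of $d^{-1}r(u)$.
\end{proof}

\begin{teo}\label{equivalence}
If $\CD$ is admissible, there is an equivalence of categories $\Theta$ from $\CM$ to $\gMod{(kR_\F)_T}$ such that $\Theta(W)(G)$ is the set of $\Gamma$-equivariant maps from $\Irr(G)$ to $W$.
\end{teo}
\begin{proof}
Let $A=(kR_\F)_T$ and $G,H\in\CD$. The algebras $\K G$ and $\K H$ are split semisimple, by the theorems of Maschke and Brauer. So every $\K(H\times G\times T)$-module has a decomposition
$$U\cong\bigoplus_{\psi\in\Irr(H),\;\chi\in\Irr(G)}\psi\otimes\chi^*\otimes U_{\psi,\chi},$$
where the $\K T$-modules $U_{\psi,\chi}$ are unique up to isomorphism. This identifies $kR_\K(H\times G\times T)$ with the set of matrices $(u_{\psi,\chi})$ over $\Lambda$. Since $\psi^*\otimes_{\K H}\psi'$ is $\K$ if $\psi=\psi'$ and $0$ otherwise, composition becomes the product of matrices, and $\K G$ becomes the identity matrix. By Lemma~\ref{descent}, the arrows in $A(H\times G)$ are the matrices such that
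\begin{equation}\label{equivariant}
u_{{}^\gamma\psi,\,{}^\gamma\chi}={}^\gamma(u_{\psi,\chi})\quad\hbox{for all }\gamma\in\Gamma,\ \psi\in\Irr(H),\ \chi\in\Irr(G).
\end{equation}

Let $\Pi_G$ be the free $\Lambda$-module with basis $\Irr(G)$, with the diagonal action of $\Gamma$. Condition (\ref{equivariant}) says exactly that $\psi\mapsto\sum_\chi u_{\psi,\chi}\chi$ defines a morphism $\Pi_H\to\Pi_G$ in $\CM$. So $G\mapsto\Pi_G$ is a fully faithful contravariant functor from $\CP_A$ to $\CM$. We set $\Theta(W)(G)=\Hom_\CM(\Pi_G,W)$. This is the set of equivariant maps $f:\Irr(G)\to W$, and $u\in A(H\times G)$ acts by
\begin{equation}\label{action}
(uf)(\psi)=\sum_{\chi}u_{\psi,\chi}f(\chi).
\end{equation}

We have $\Hom_\CM(\Pi_G,W)\cong\bigoplus_\chi W^{\Gamma_\chi}$, where $\chi$ runs through representatives of the $\Gamma$-orbits on $\Irr(G)$, and $\Gamma_\chi$ is the stabilizer of $\chi$. This functor of $W$ preserves direct sums. It is exact, because every element has a finite orbit whose cardinality is invertible in $k$, so one can average over orbits. Moreover $\Gamma_n$ is the stabilizer of a faithful linear character of $C_n$, and $W$ is the union of the $W^{\Gamma_n}$, so the $\Pi_G$ generate $\CM$.

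By Freyd's theorem (Theorem 3.1 in \cite{mitchell}), an abelian category with direct sums and a set of small projective generators is equivalent, by the Yoneda functor, to the category of contravariant additive functors on these generators. Hence $\Theta$ is an equivalence.
\end{proof}

\begin{prop}\label{sufficient}
If $\CD$ is admissible and the ring $\Lambda=kR_\K(T)$ is semisimple, then $(kR_\F)_T$ is semisimple.
\end{prop}
\begin{proof}
Let $W$ be a subobject of $\Pi_G$, and let $\pi$ be a $\Lambda$-linear projection of $\Pi_G$ onto $W$. Some open subgroup of $\Gamma$ fixes the finitely many elements $\chi$ and $\pi(\chi)$, for $\chi\in\Irr(G)$, so it commutes with $\pi$. The average of the finitely many conjugates $\gamma\pi\gamma^{-1}$ is then a projection onto $W$ in $\CM$. As $\Pi_G$ has finite length over $\Lambda$, it follows that it is a semisimple object. Every object of $\CM$ is a quotient of a direct sum of objects $\Pi_G$, and we conclude by Theorem~\ref{equivalence}.
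\end{proof}

\section{The representation ring of the shifting group}\label{ring}

This section is devoted to the following result. Note that its conditions involve $\F$ only through its characteristic.

\begin{teo}\label{green ring}
The ring $kR_\F(T)$ is semisimple if and only if the following hold:
\begin{enumerate}
\item The ring $k$ is a finite product of fields, and $|T|$ is invertible in $k$.
\item If $|T|$ is zero in $\F$, then the Sylow $q$-subgroups of $T$ are cyclic and $2$ is invertible in $k$.
\end{enumerate}
\end{teo}

We need two lemmas.

\begin{lema}\label{ideals}
If $q>0$ and the Sylow $q$-subgroups of $T$ are not cyclic, then $kR_\F(T)$ has infinitely many ideals.
\end{lema}
\begin{proof}
The group $T$ has a subgroup $P$ which is isomorphic to $E=C_q\times C_q$ or, if $q=2$, possibly to the quaternion group of order $8$. We define a functor $\Phi$ from $\F P$-modules to $\F E$-modules. In the first case, we identify $P$ with $E$ and take the identity functor. In the second case, let $c$ be the involution of $P$, identify $P/\langle c\rangle$ with $E$, and set $\Phi(V)=V^{\langle c\rangle}/(1+c)V$. The natural map $\Phi(V)\otimes\Phi(V')\to\Phi(V\otimes V')$ is bijective, since it is so for trivial and for free $\F\langle c\rangle$-modules. In both cases $\Phi$ preserves direct sums and tensor products, and it sends the inflation of an $\F E$-module $X$ to $X$. For a module $V$ over $\F P$ or $\F T$, we write $\sigma(V)$ for the rank variety of $\Phi(\Res_PV)$. The equalities (\ref{variety}) still hold.

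Call an $\F E$-module \emph{special} if it has the form $L[u]/(u^q)$, where $L$ is a finite separable extension of $\F$, and each $g\in E$ acts as multiplication by an element congruent to $1+\ell(g)u$ modulo $u^2$, for a non-zero homomorphism $\ell:E\to (L,+)$. Over $\overline{\F}$ such a module is a sum of copies of $\overline{\F}[u]/(u^q)$, indexed by the $\F$-embeddings $\tau:L\to\overline{\F}$. So its rank variety is the finite set of points $[-\tau\ell(g_2):\tau\ell(g_1)]$. The twist of a special module by an automorphism of $E$ is special.

If $K$ is a maximal subgroup of $P$, then $\F[P/K]$ is inflated from a special module. A module $V$ induced from $K$ is a direct summand of $\F[P/K]\otimes V$, so $\sigma(V)$ is finite. Thus $\sigma(V)$ is finite whenever $V$ is induced from a proper subgroup of $P$.

Let $\lambda\in\overline{\F}$ be algebraic over the prime field. Let $X_\lambda$ be the inflation to $P$ of the special module $\F(\lambda)[u]/(u^q)$, on which $g_1$ acts by $1+u$ and $g_2$ by $1+\lambda u$. By the Mackey formula, $\Res_P\Ind_P^TX_\lambda$ is the direct sum of $X_\lambda$, of twists of $X_\lambda$ by automorphisms of $P$, and of modules induced from proper subgroups. So $\sigma(\Ind_P^TX_\lambda)$ is a finite set containing $[-\lambda:1]$. There are infinitely many choices for $\lambda$, so there are infinitely many sets of the form $Z=\sigma(V)$, with $V$ an $\F T$-module.

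For such a set $Z$, let $I_Z$ be the $k$-span of the indecomposable $\F T$-modules $U$ with $\sigma(U)\subseteq Z$. It is an ideal, by (\ref{variety}). It determines $Z$, which is the union of the sets $\sigma(U)$ for the indecomposable modules $U\in I_Z$.
\end{proof}

The multiplication formulas in the next proof are graded versions of those of Green \cite{green}, and the change of variables in its first step is a known device for tensor products of Jordan blocks (see \cite{mcninch}).

\begin{lema}\label{hypo}
Let $k$ be an algebraically closed field and let $H=P\rtimes C$ be hypo-elementary, with $P$ cyclic. Suppose that $|H|\neq 0$ in $k$, and that $2\neq 0$ in $k$ if $P\neq\un$. Then the quotient $\overline{R}$ of $kR_\F(H)$ by the ideal spanned by the modules induced from proper subgroups has no non-zero nilpotent element.
\end{lema}
\begin{proof}
Over $\overline{\F}$, the simple $\F C$-modules become multiplicity free sums of linear characters, with no common terms. So $kR_\F(C)$ embeds in $kR_{\overline{\F}}(C)$, the group algebra of a cyclic group of order $|C|$. Hence $kR_\F(C)$ is a finite product of copies of $k$. This settles the case $P=\un$, and we now assume $N=|P|>1$.

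Let $J$ be the radical of $\F P$, and let $z$ span a $C$-stable complement of $J^2$ in $J$. Then $\F P=\F[z]/(z^N)$, and $czc^{-1}=\alpha(c)z$ for a linear character $\alpha$ of $C$. For $0\leq j\leq N$, let $V_j=\F P/(z^j)$, where $P$ acts by multiplication and $C$ by conjugation. The indecomposable projective $\F H$-modules are the $S\otimes V_N$, for $S$ a simple $\F C$-module, and they are uniserial. So the self-injective algebra $\F H$ is a Nakayama algebra, and its indecomposable modules are the $S\otimes V_j$, for $1\leq j\leq N$ (Section VI.2 of \cite{ars}). Thus $\overline{R}$ is generated by the image of $kR_\F(C)$ and by the $V_j$. If $q$ divides $j$, then $z^j$ lies in $\F[P^q]$, where $P^q$ is the subgroup of index $q$ in $P$, and $V_j$ is induced from $P^q\rtimes C$. Hence
$$V_j=0\ \hbox{ in }\overline{R}\quad\hbox{ when $q$ divides $j$.}$$

\medskip\noindent
First step: a rule for computing products. Write $V_i\otimes V_j=\F[x,y]/(x^i,y^j)$, with $x=z\otimes 1$ and $y=1\otimes z$. Then $z$ acts as multiplication by an element $x+y+xyh$. This element and $x+y$ both lie in the $\alpha$-eigenspace of $C$, so we can choose $h$ in the $\alpha^{-1}$-eigenspace. The algebra automorphism $x\mapsto x(1+yh)$, $y\mapsto y$ then commutes with $C$ and sends $x+y$ to $x+y+xyh$. So, up to isomorphism, $z$ acts as $x+y$. In other words
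$$V_i\otimes V_j\cong M_j/x^iM_j,\qquad\hbox{where }M_j=\F[z,y]/(y^j)\ \hbox{ and }\ x=z-y.$$
The module $M_j$ is graded and free over $\F[z]$, with basis $1,y,\dots,y^{j-1}$, and $C$ acts by $\alpha^d$ in degree $d$. Below, bases and spans are taken over $\F[z]$. If $(b_r)$ is a homogeneous basis of $M_j$, and if $x^iM_j$ is spanned by the elements $z^{l_r}b_r$, we obtain
\begin{equation}\label{rule}
V_iV_j=\sum_r\alpha^{\deg b_r}V_{l_r}.
\end{equation}

\medskip\noindent
Second step: let $Q$ be any power of $q$ with $q\leq Q<N$. We claim that in $\overline{R}$
\begin{align}
V_iV_2&=V_{i+1}+\alpha V_{i-1}\qquad(1\leq i<q),\label{fa}\\
V_{aQ+1}V_j&=V_{aQ+j}\qquad(0\leq a<q,\ 1\leq j\leq Q),\label{fb}\\
V_{Q-1}^2&=\alpha^{Q-2},\label{fc}\\
V_{aQ+1}V_{Q+1}&=\alpha^QV_{(a-1)Q+1}+\alpha V_{(a+1)Q-1}+V_{(a+1)Q+1}\quad(1\leq a\leq q-2),\label{fd}\\
V_{(q-1)Q+1}V_{Q+1}&=\alpha^QV_{(q-2)Q+1}.\label{fe}
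\end{align}

In $M_2$ we have $x^i=z^{i-1}(z-iy)$ and $x^iy=z^iy$. For $1\leq i<q$, it follows that $x^iM_2$ is spanned by $z^{i+1}$ and $z^{i-1}(z-iy)$. Rule (\ref{rule}) for the basis $(1,z-iy)$ gives (\ref{fa}).

Let $j\leq Q$, so that $x^Q=z^Q$ in $M_j$. The element $s=\sum_{r=0}^{j-1}z^{j-1-r}y^r$ satisfies $xs=z^j$, and $M_j$ has the two bases
$$(1,y,\dots,y^{j-2},s)\qquad\hbox{and}\qquad(x,xy,\dots,xy^{j-2},1).$$
Multiplication by $x^{aQ+1}$ sends $y^r$ to $z^{aQ}xy^r$ and $s$ to $z^{aQ+j}$. This gives (\ref{fb}). Multiplication by $x^{Q-1}$ sends $xy^r$ to $z^Qy^r$. It sends $1$ to $z^{Q-j}s$, since $z^jx^{Q-1}=x^Qs=z^Qs$. For $j=Q-1$ this gives (\ref{fc}).

Now work in $M_{Q+1}$, with $1\leq a\leq q-1$. Here $x^{aQ}=z^{aQ}-az^{(a-1)Q}y^Q$ and $xy^Q=zy^Q$, so
$$x^{aQ+1}=z^{(a-1)Q+1}w,\qquad\hbox{where }w=z^{Q-1}x-ay^Q.$$
The family $(1,x,xy,\dots,xy^{Q-2},w)$ is a homogeneous basis, and $wy^r=z^{Q-1}xy^r$ for $r\geq 1$. Let $M'$ be the span of $w$ and of the $z^{Q-1}xy^r$, for $1\leq r\leq Q-2$. Then $wM_{Q+1}$ is spanned by $M'$, $wy^{Q-1}$ and $wy^Q$. Modulo $M'$ we have $y^Q\equiv a^{-1}z^{Q-1}x$. Using also $\sum_{r=0}^{Q-1}z^{Q-1-r}xy^r=z^Q-y^Q$, we get
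$$wy^Q\equiv a^{-1}z^{2Q-1}x,\qquad wy^{Q-1}\equiv z^{2Q-2}v,\qquad\hbox{where }v=z-(1+a^{-1})x.$$
If $a\neq q-1$, we can replace $x$ by $v$ in the basis, and $wM_{Q+1}$ is spanned by $M'$, $z^{2Q}$ and $z^{2Q-2}v$. If $a=q-1$, then $v=z$, and $wM_{Q+1}$ is spanned by $M'$, $z^{2Q-1}$ and $z^{2Q-1}x$. Multiplying by $z^{(a-1)Q+1}$ and applying (\ref{rule}), we obtain (\ref{fd}) and (\ref{fe}).

\medskip\noindent
Third step: we find generators of $\overline{R}$ killed by a polynomial with simple roots. Define $f_a\in\Z[X]$ by $f_{-1}=0$, $f_0=1$ and $f_{a+1}=Xf_a-f_{a-1}$, so that
$$(t-t^{-1})f_a(t+t^{-1})=t^{a+1}-t^{-a-1}.$$
As $2q\neq 0$ in $k$, there is an element $\zeta$ of order $2q$ in $k^\times$. The polynomial $f=(X+2)f_{q-1}$ has degree $q$, and it has the $q$ distinct roots $\zeta^r+\zeta^{-r}$, for $1\leq r\leq q$.

Choose a square root $\beta$ of the unit $\alpha$ in $kR_\F(C)$, and set $\eta_1=\beta^{-1}V_2$. By (\ref{fa}), we have $V_{i+1}=\beta^if_i(\eta_1)$ for $0\leq i<q$. Since $V_q=0$, this gives $f(\eta_1)=0$.

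For $Q$ as in the second step, set $\omega=\alpha V_{Q-1}$. Then $\omega^2=\alpha^Q$ by (\ref{fc}), and $\omega V_{aQ+1}=\alpha V_{(a+1)Q-1}$ by (\ref{fb}). In terms of $Y_a=\omega^{-a}V_{aQ+1}$, for $0\leq a<q$, formulas (\ref{fd}) and (\ref{fe}) read
$$Y_1Y_a=Y_{a-1}+Y_a+Y_{a+1}\quad(1\leq a\leq q-2),\qquad Y_1Y_{q-1}=Y_{q-2}.$$
Set $\eta_Q=Y_1-1$. The first relations give $Y_a=(f_a+f_{a-1})(\eta_Q)$ for $0\leq a<q$. The last one then becomes
$$0=(f_q+2f_{q-1}+f_{q-2})(\eta_Q)=f(\eta_Q).$$

By (\ref{fb}), the elements $V_1,\dots,V_{qQ}$ lie in the subalgebra generated by $kR_\F(C)$, by $V_1,\dots,V_Q$ and by $\eta_Q$. By induction, $\overline{R}$ is generated by $kR_\F(C)$ and by $\eta_1,\eta_q,\dots,\eta_{N/q}$. So it is a quotient of a tensor product of $kR_\F(C)$ and copies of $k[X]/(f)$. Hence it is a finite product of copies of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{green ring}]
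The dimension of modules gives a surjective ring homomorphism $kR_\F(T)\to k$. So both sides of the equivalence imply that $k$ is a finite product of fields. Treating each factor separately, we may assume that $k$ is a field.

Suppose that $kR_\F(T)$ is semisimple. The class of the regular module is non-zero, since the linear form $V\mapsto\dim_\F V^T$ takes the value $1$ on it. Its square is $|T|$ times itself, so $|T|\neq 0$ in $k$.

Assume moreover that $|T|$ is zero in $\F$. A finite product of fields has finitely many ideals, so the Sylow $q$-subgroups of $T$ are cyclic, by Lemma~\ref{ideals}. Suppose that $k$ has characteristic $2$. Then $q$ is odd, as it divides $|T|$. The Heller operator $\Omega$ permutes the finitely many indecomposable non-projective $\F T$-modules, so there is a least $m>0$ such that $\Omega^m\F\cong\F$. Projective modules have dimension divisible by $q$, so $\dim_\F\Omega^i\F\equiv(-1)^i$ modulo $q$, and $m$ is even. In the quotient of $kR_\F(T)$ by the ideal of projective modules, the element $\Omega^{m/2}\F-\F$ is non-zero, and its square is $\Omega^m\F+\F=0$. This is impossible in a quotient of a finite product of fields. So $2\neq 0$ in $k$.

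Conversely, suppose that 1 and 2 hold. Then $kR_\F(T)$ is finite dimensional, by the theorems of Maschke and Higman, so it is enough to show that it has no non-zero nilpotent element. For this we may assume that $k$ is algebraically closed. Let $u\neq 0$ be nilpotent, and let $H$ be a minimal subgroup of $T$ such that $v=\Res_H^Tu$ is non-zero. Consider
$$e=\frac{1}{|H|}\sum_{K\leq H}|K|\,\mu(K,H)\,\F[H/K]\in kR_\F(H),$$
where $\mu$ is the M\"obius function of the poset of subgroups. By the formula of Gluck and Yoshida (Theorem 2.5.2 in \cite{biset}), the element $\sum_K|K|\mu(K,H)[H/K]$ of the Burnside ring has zero fixed points under every proper subgroup of $H$. So $e$ restricts to zero on proper subgroups, and by the Frobenius identity it annihilates every module induced from a proper subgroup. The same identity and the minimality of $H$ give $\F[H/K]\cdot v=0$ for $K<H$, hence $ev=v$.

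It follows that $v$ has a non-zero nilpotent image in the quotient $\overline{R}$ of $kR_\F(H)$ by the induced modules. It also follows that $e\neq 0$, so $H$ is hypo-elementary, by Conlon's theorem. This contradicts Lemma~\ref{hypo}.
\end{proof}

\section{Semisimple shifted functors}\label{shifted}

\begin{teo}\label{main}
Let $k$ be a non-zero commutative ring, let $\F$ be a field of characteristic $q\geq 0$, and let $T$ be a finite group. The Green biset functor $(kR_\F)_T$ on the class $\CD$ is semisimple if and only if the following hold:
\begin{enumerate}
\item The ring $k$ is a finite product of fields, and $|T|$ is invertible in $k$.
\item If $|T|$ is zero in $\F$, then the Sylow $q$-subgroups of $T$ are cyclic and $2$ is invertible in $k$.
\item Whenever $C_n\in\CD$, the integer $n$ is non-zero in $\F$ and $[\F(\mu_n):\F]$ is invertible in $k$.
\end{enumerate}
\end{teo}
\begin{proof}
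The conditions are necessary by Proposition~\ref{necessary} and Theorem~\ref{green ring}. If they hold, then $\CD$ is admissible, and Theorem~\ref{green ring} applied to the field $\K$ shows that $kR_\K(T)$ is semisimple. So $(kR_\F)_T$ is semisimple, by Proposition~\ref{sufficient}.
\end{proof}

\begin{rem}
When $k$ and $\F$ are fields of characteristic $0$ the three conditions are automatic, and we recover the theorem of \cite{shifted}. Now let $k$ be a field of characteristic $p>0$. On the class of all finite groups, $(kR_\R)_T$ is semisimple exactly when $p\nmid 2|T|$, whereas $(kR_\F)_T$ is never semisimple if $\F$ is a number field. On the class of finite $\ell$-groups, $(kR_\Q)_T$ is semisimple exactly when $p\nmid\ell(\ell-1)|T|$.
\end{rem}

A \emph{Green field} is a commutative Green biset functor with exactly two ideals. The following answers the question raised in Section 3 of \cite{greenfields}.

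\begin{coro}
Let $k$ be a field of characteristic $0$ and $\F$ a field of positive characteristic. On the class of all finite groups, $kR_\F$ is a Green field which is not semisimple, and the algebras $\big(kR_\F(G\times G),\circ\big)$ are not all semisimple.
\end{coro}
\begin{proof}
The functor is a Green field by Example 3.19 in \cite{greenfields}, and condition 3 of Theorem~\ref{main} fails. By Corollary 3.18 in \cite{greenfields}, a Green field $A$ is semisimple as soon as all the algebras $\big(A(G\times G),\circ\big)$ are.
\end{proof}

We finish with the simple modules and their multiplicities. From now on $k$ is an algebraically closed field and $A=(kR_\F)_T$ is semisimple. Then $\Lambda$ is a finite product of copies of $k$, and $\Gamma$ permutes its primitive idempotents. By Lemma~\ref{descent}, the orbit sums are the primitive idempotents of $A(\un)=kR_\F(T)$.

\begin{nota}
For a primitive idempotent $e$ of $kR_\F(T)$, we choose a primitive idempotent $\tilde e$ of $\Lambda$ in the corresponding orbit, and denote by $\Gamma_e$ its stabilizer in $\Gamma$. For $n\in N_\CD$, we define $\kappa_n:\Gamma\to(\Z/n\Z)^\times$ by $\gamma(\zeta)=\zeta^{\kappa_n(\gamma)}$ for $\zeta\in\mu_n$. A character of $(\Z/n\Z)^\times=\Aut(C_n)$ is \emph{primitive} if it does not factor through $(\Z/m\Z)^\times$ for any proper divisor $m$ of $n$.
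\end{nota}

\begin{prop}
\begin{enumerate}
\item The simple $A$-modules $S_{e,\xi}$ are parametrized by the pairs $(e,\xi)$, where $e$ is a primitive idempotent of $kR_\F(T)$ and $\xi:\Gamma_e\to k^\times$ is a homomorphism with open kernel. The dimension of $S_{e,\xi}(G)$ is the number of $\Gamma_e$-orbits on $\Irr(G)$ whose stabilizers in $\Gamma_e$ are contained in $\Ker\,\xi$.
\item Given $(e,\xi)$, there exist $n\in N_\CD$ and a primitive character $\theta:(\Z/n\Z)^\times\to k^\times$ such that $\theta\circ\kappa_n$ restricts to $\xi$. For any such choice and any $A$-module $M$, the multiplicity of $S_{e,\xi}$ in $M$ is the dimension of the $\theta$-eigenspace of $\Aut(C_n)$ in $eM(C_n)$.
\end{enumerate}
\end{prop}
\begin{proof}
An object $W$ of $\CM$ is the direct sum of the objects $eW\cong\Ind_{\Gamma_e}^\Gamma(\tilde eW)$. So $W\mapsto(\tilde eW)_e$ is an equivalence from $\CM$ to the product of the categories of $k\Gamma_e$-modules with open stabilizers. As $\Gamma_e$ is abelian, the simple objects of $\CM$ are the $W_{e,\xi}=\Ind_{\Gamma_e}^\Gamma\xi$. We set $S_{e,\xi}=\Theta(W_{e,\xi})$. By Frobenius reciprocity, $S_{e,\xi}(G)$ is the space of $\Gamma_e$-equivariant maps from $\Irr(G)$ to the one dimensional module $\xi$. This proves 1.

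The kernel of $\xi$ contains $\Gamma_e\cap\Gamma_m$ for some $m\in N_\CD$, so $\xi$ can be viewed as a character of the subgroup $\kappa_m(\Gamma_e)$ of $(\Z/m\Z)^\times$. Extend it to $(\Z/m\Z)^\times$, and let $n$ be the least divisor of $m$ such that the extension factors through $(\Z/n\Z)^\times$. This gives $\theta$.

Write $M=\Theta(W)$. By (\ref{action}), the space $eM(C_n)$ consists of the equivariant maps $f:\Irr(C_n)\to eW$, and the automorphism $g\mapsto g^r$ sends $f$ to the map $\psi\mapsto f(\psi^r)$. So $f$ lies in the $\theta$-eigenspace if and only if $f(\psi^r)=\theta(r)f(\psi)$ for all $r$ and $\psi$. Since $\theta$ is primitive, such a map vanishes on the non-faithful characters. The faithful characters form one regular orbit under $(\Z/n\Z)^\times$, so $f$ is determined by its value $w$ at one of them. As ${}^\gamma\psi=\psi^{\kappa_n(\gamma)}$, the equivariance of $f$ amounts to $\gamma(w)=\theta\big(\kappa_n(\gamma)\big)w$ for all $\gamma\in\Gamma$. The eigenspace is therefore isomorphic to
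$$\Hom_{k\Gamma}(\theta\circ\kappa_n,eW)\cong\Hom_{k\Gamma_e}(\xi,\tilde eW),$$
whose dimension is the multiplicity of $W_{e,\xi}$ in $W$.
\end{proof}

\begin{rem}
Suppose that $T\in\CD$, and let $m$ be its exponent. Compose (Brauer) characters with a ring homomorphism from the ring of $m$-th cyclotomic integers to $k$. By the orthogonality relations, this identifies $\Lambda$ with the algebra of class functions $T\to k$, and $\gamma$ acts through $t\mapsto t^{\kappa_m(\gamma)}$. So the idempotents $e$ correspond to the $\F$-conjugacy classes of elements $t\in T$, and $\Gamma_e$ is the group of those $\gamma$ for which $t^{\kappa_m(\gamma)}$ is conjugate to $t$. For $T=\un$, $\F=\Q$ and the class of all finite groups, one has $\Gamma=\widehat{\Z}^\times$, and the proposition gives back the parametrization by primitive characters and the multiplicity formula of \cite{barker}.
\end{rem}

\end{document}
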